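\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sw}{\'Swi\k{a}tek}

\begin{document}

\title[A short proof for Ghys-like models]{A short proof for the Ghys-like
models of Lavaurs maps and simple entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ch\'eritat constructed quasiconformal models for the horn maps of parabolic
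quadratic polynomials, and for some entire maps with two singular values, in
the presence of a Siegel disk of bounded type. We give a short proof that
these models are conjugate to the maps. It uses neither the Herman--\Sw\
theorem nor the rigidity of quadratic polynomials. The first is replaced by
the Schwarz lemma along the orbit of one quadruple of points, and the second
by the $\lambda$-lemma. The resulting bound on the dilatation depends only on
the type of the rotation number and on the degree of one critical point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

Fix an irrational number $\theta=[a_0;a_1,a_2,\ldots]$ of bounded type, with
$a_i\le M$ for all $i\ge1$, and put $\rho=e^{2\pi i\theta}$. A holomorphic map
that fixes $0$ with multiplier $\rho$ has a \textbf{Siegel disk}, a largest
domain around $0$ on which it is conjugate to a rotation.

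For the quadratic polynomial, the boundary of this disk is understood through
a surgery of Ghys \cite{Gh} and Douady \cite{Do}. One starts from a
\emph{pre-model}, a holomorphic map that induces a homeomorphism of the unit
circle with rotation number $\theta$. By a theorem of Herman \cite{He} and
\Sw\ \cite{Sw1,Sw2}, this homeomorphism is quasisymmetrically conjugate to the
rotation. One can therefore fill the unit disk with a quasiconformal rotation,
which gives the \emph{model}, and straighten an invariant Beltrami form. The
last task is to recognize the holomorphic map so obtained.

Ch\'eritat \cite{Ch} found how to manufacture the pre-model from the map
itself. He proved that the model straightens to the expected map for the horn
maps of parabolic quadratic polynomials and for a class of entire maps. Their
Siegel disks are thus bounded by quasicircles through a critical point. For
horn maps he also gave a bound on the dilatation that is independent of the
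polynomial.

Ch\'eritat and Epstein \cite{CE} later used this surgery to obtain the
quasicircle statement for maps with at most three singular values defined on
an open subset of the sphere. Other families were treated by Zakeri \cite{Za}
and Zhang \cite{Zh}, and recently, with a variant of Ch\'eritat's pre-model,
by Yang, Zhang and Zhang \cite{YZZ}. All these works rest on the Herman--\Sw\
theorem.

\subsection{Purpose}

We reprove the results of \cite{Ch} just mentioned: Theorem~\ref{thm_main}
covers entire maps, Theorem~\ref{thm_horn} horn maps, and
Theorem~\ref{thm_unif} the uniform bound. Two things become simpler.

The first is the circle map. Its inverse branches preserve half-planes, so the
Schwarz lemma controls cross-ratios. One well chosen quadruple, moved by one
iterate, then gives quasisymmetry. We need no dynamical partitions, no real
bounds, and no prior exclusion of wandering intervals. The constants are
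uniform from the start, so the universality of horn maps and the uniform
Herman--\Sw\ theorem invoked in \cite{Ch} are not needed either.

The second is the recognition of the straightened map. For horn maps, \cite{Ch}
uses the quasiconformal rigidity of the polynomial, transfers it to Fatou
coordinates through backward orbits, and concludes with an isotopy argument.
Entire maps are handled separately. Here one statement,
Proposition~\ref{prop_lift}, does all of this.

The pre-model and the model are Ch\'eritat's, and the class of maps we work
with is essentially that of \cite{CE}. Spreading a cross-ratio bound from a
shortest interval is the method of \Sw\ and Herman; see \cite{Pe,dFG}. The use
of the Schwarz lemma on slit planes goes back to H.~Epstein and Sullivan; see
\cite{Ya} for circle maps, and \cite[Lemma~2.4]{BT} for half-plane branches
outside a Siegel disk. What we have not seen elsewhere is the lopsided
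quadruple of Proposition~\ref{prop_qs} and the uniform treatment of the
critical point in Lemma~\ref{lem_branch}(b). Lifting an isotopy and extending
it by the identity are known devices \cite{EL,EM}. We did not have the full
text of \cite{CE} at hand. It may contain a form of
Proposition~\ref{prop_lift}, for which we claim no priority.

\section{The construction of the pre-model}

We write $\D$ for the unit disk, $\Sone$ for its boundary, $T_a(w)=w+a$,
$E(w)=e^{2\pi iw}$ and $X=\C\setminus\{0,1\}$.

\subsection{For simple maps}

\begin{defi}\label{def_simple}
Let $D\subset\C$ be an open set containing $0$, and let $f:D\to\C$ be
holomorphic and nowhere locally constant. We call $f$ \textbf{simple} if
\begin{enumerate}
\item[(i)] $f(0)=0$, $f'(0)=\rho$, and $f$ is not the rotation of the whole
plane;
\item[(ii)] $f$ is a covering from $Y=f^{-1}(X)$ to $X$;
\item[(iii)] the component $U$ of $f^{-1}(\D)$ that contains $0$ is relatively
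compact in $D$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem_U}
The map $f:\ov U\to\ov\D$ is a homeomorphism. If $\iota$ denotes its inverse,
then $c=\iota(1)$ is a critical point of $f$.
\end{lemma}

\begin{proof}
The connected covering $U\setminus f^{-1}(0)\to\D\setminus\{0\}$ has degree
one, since a small loop around $0$ has a closed lift. So $f:U\to\D$ is an
isomorphism. By (iii), the cluster set of its inverse at a point of $\Sone$ is
a nonempty connected subset of a fiber of $f$, hence a point. The inverse thus
extends continuously to $\ov\D$, and the extension is injective because
$f\circ\iota=\id$.

If $c$ were not critical, $\iota$ would extend holomorphically to a larger
disk, and then by (ii) to $\C$. Being injective it would be linear, contrary
to (i).
\end{proof}

Let $d\ge2$ be the local degree of $f$ at $c$. The boundary of $U$ is a Jordan
curve, analytic except at $c$. Let $\phi:\C\setminus U\to\C\setminus\D$ be the
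Riemann map of the exterior, extended to the boundary. The \textbf{pre-model}
is
\[ \beta=f\circ\phi^{-1}. \]
It induces an orientation preserving homeomorphism of $\Sone$. The map $\phi$
is determined up to a rotation. Since rotation numbers vary continuously, we
can and do choose $\phi$ so that $\beta|_{\Sone}$ has rotation number $\theta$.
(In \cite{Ch} the rotation is applied after $f$, which gives a conjugate map.)

We will work with the inverse of $\beta|_{\Sone}$. Let $G:\R\to\R$ be its lift
with translation number $-\theta$, so that
\[ E\circ G=\phi\circ\iota\circ E\quad\text{on }\R. \]

\subsection{For entire maps}

The entire maps of \cite{Ch} fix $0$ with multiplier $\rho$, have $\{1\}$ or
$\{0,1\}$ as set of singular values, and have $U$ bounded. They are simple,
with $D=\C$.

\subsection{For Lavaurs maps}\label{sub_lav}

Let $P(z)=e^{2\pi ip/q}z+z^2$. Its horn maps
$h_\sigma=T_\sigma\circ\Phi\circ\Psi:\Omega\to\C$, and their classical
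properties (H1) and (H2), are recalled in Section~\ref{sec_obj}. Choose
$\sigma$ so that the multiplier at the upper end of the cylinder is $\rho$. We
conjugate $h_\sigma$ by a translation, and absorb the constants into $\Phi$
and $\Psi$, so that it becomes $h=\Phi\circ\Psi$ with $\Phi$ sending the
critical point of $P$ into $\Z$. Define $f$ on $D=E(\Omega)\cup\{0\}$ by
\[ f\circ E=E\circ h,\qquad f(0)=0. \]

\begin{lemma}\label{lem_horn}
This map is simple, and $d=2$.
\end{lemma}

\begin{proof}
Condition (i) follows from (H1) and from $\Omega\neq\C$. By (H2), $h$ is a
covering over $\C\setminus\Z$. It commutes with $T_1$, which gives (ii). As in
Lemma~\ref{lem_U}, $f:U\to\D$ is then an isomorphism. By (H2) again, each point
of $\Sone$ is the center of a disk $B$ such that the components of $f^{-1}(B)$
are relatively compact in $D$. The inverse of $f|_U$ sends the connected set
$B\cap\D$ into one of them, and (iii) follows.

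Locally, $h$ is an iterate of $P$ composed on each side with a univalent map.
The critical point of $P$ is not periodic, so an orbit meets it at most once.
Hence $d\le2$.
\end{proof}

\section{From the circle map to the model}\label{sec_model}

In this section $f$ is any simple map, and $m=2d-1$.

\subsection{Inverse branches}

For an open interval $I$, let $\C_I=(\C\setminus\R)\cup I$. We say that a map
\emph{preserves sides} if it sends points of the upper (resp.\ lower)
half-plane into the upper (resp.\ lower) half-plane.

\begin{lemma}\label{lem_branch}\
\begin{enumerate}
\item[(a)] The restriction of $G$ to $(0,1)$ extends to a holomorphic map on
$\C_{(0,1)}$ that preserves sides.
\item[(b)] The map $u\mapsto G(u^m)$ on $(-1,1)$ extends to a holomorphic map
on $\D$ that preserves sides.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\{\im w<0\}\cup(0,1)$ is simply connected and $E$ maps it into
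$X$. So $E=f\circ g$ there, for a lift $g$ equal to $\iota\circ E$ on $(0,1)$.
When $\im w<0$ we have $|f(g(w))|>1$, hence $g(w)\notin\ov U$. Thus a branch of
$\frac1{2\pi i}\log(\phi\circ g)$ equals $G$ on $(0,1)$ and sends the lower
half-plane into itself. Extend it by Schwarz reflection.

(b) The set $V=\{0<|u|<1,\ \im u\le0\}$ is simply connected and
$u\mapsto E(u^m)$ maps it into $X$. Let $g$ be the lift by $f$ that equals
$\iota(E(u^m))$ on $(0,1)$.

Take a coordinate $\zeta$ centered at $c$ in which $f=E(\zeta^d)$. Near $c$ the
set $f^{-1}(\D)$ consists of $d$ sectors, and exactly one lies in $U$, because
$f$ is injective on $U$. We may assume it is $0<\arg\zeta<\pi/d$. For small
$u\in V$ we then have $\zeta(g(u))=u^{m/d}$, with $-\pi\le\arg u\le0$. Since
$m\pi/d=2\pi-\pi/d$, this sweeps out exactly the sector complementary to $U$.
So $g$ extends continuously by $g(0)=c$, and for small $u$ the point $g(u)$
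lies on $\partial U$ if $u<0$ and outside $\ov U$ if $\im u<0$. By uniqueness
of lifts, $g(u)=\iota(E(u^m))$ on all of $(-1,1)$.

Suppose $g(u_0)\in\ov U$ with $\im u_0<0$. Then $\im u_0^m\ge0$, so
$E(u^m)\in\ov\D$ on the whole radius $(0,u_0]$. By uniqueness of lifts,
$g(u)=\iota(E(u^m))\in\ov U$ on this radius, which is false near $0$. Hence
$g$ sends the open lower half-disk outside $\ov U$, and we finish as in (a).
\end{proof}

\subsection{Cross-ratios}

For a quadruple $x$ of real numbers $x_0<x_1<x_2<x_3$, put
\[ \chi(x)=\frac{x_2-x_0}{x_1-x_0}\cdot\frac{x_3-x_1}{x_3-x_2}
 =\Big(1+\frac{x_2-x_1}{x_1-x_0}\Big)\Big(1+\frac{x_2-x_1}{x_3-x_2}\Big). \]
The hyperbolic distance from $x_1$ to $x_2$ is $\log\chi(x)$ in the disk with
diameter $(x_0,x_3)$, and $\frac12\log\chi(x)$ in $\C_{(x_0,x_3)}$. Maps act on
quadruples termwise.

\begin{lemma}\label{lem_cr}
Let $x_3-x_0\le1$ and $A=(2m)^4$. If $(x_0,x_3)$ contains no integer, then
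$\chi(Gx)\le\chi(x)$. Otherwise $A\chi(Gx)\le(A\chi(x))^2$.
\end{lemma}

\begin{proof}
Since $G$ commutes with $T_1$, we may translate $x$ by an integer. In the
first case, Lemma~\ref{lem_branch}(a) extends $G$ to a holomorphic map from
$\C_{(x_0,x_3)}$ to $\C_{(Gx_0,Gx_3)}$, and the Schwarz lemma applies.

In the second case we may assume $-1<x_0<0<x_3<1$. Write $x_i=u_i^m$ with
$u_i$ real. The map of Lemma~\ref{lem_branch}(b) sends the disk with diameter
$(u_0,u_3)$ into $\C_{(Gx_0,Gx_3)}$, so $\chi(Gx)\le\chi(u)^2$. On an interval
whose farthest point from $0$ has modulus $r$, the mean slope of $u\mapsto u^m$
lies between $r^{m-1}/2$ and $mr^{m-1}$. The mean slope on a subinterval is
therefore at most $2m$ times that on the interval. Applied to
$[u_0,u_1]\subset[u_0,u_2]$ and $[u_2,u_3]\subset[u_1,u_3]$, this gives
$\chi(u)\le(2m)^2\chi(x)$.
\end{proof}

\subsection{The conjugacy on the circle}

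\begin{prop}\label{prop_qs}
There is an increasing homeomorphism $H$ of $\R$, commuting with $T_1$, such
that $G(H(t))=H(t-\theta)$ and
\begin{equation}\label{eq_qs}
 \frac1C\le\frac{H(t+\delta)-H(t)}{H(t)-H(t-\delta)}\le C
 \qquad(t\in\R,\ \delta>0),
\end{equation}
where $C$ depends only on $M$ and $d$.
\end{prop}

\begin{proof}
By Poincar\'e's theorem \cite[Ch.~I]{dMvS}, there is a continuous nondecreasing
$\eta:\R\to\R$, commuting with $T_1$, such that $\eta\circ G=\eta-\theta$. Put
$H(t)=\min\eta^{-1}(t)$. This function is strictly increasing and left
continuous, commutes with $T_1$, and satisfies $G(H(t))=H(t-\theta)$. For the
moment it may have jumps. Call $H(b)-H(a)$ the \emph{weight} of $[a,b]$. Fix
$t\in\R$ and $0<\delta\le1/6$.

\smallskip
\emph{A quadruple with bounded cross-ratio.} Let $\ell$ be the infimum of the
weights of the intervals of length $2\delta$. It is positive, because $H$ is
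strictly increasing and commutes with $T_1$. Choose $[a,a+2\delta]$ of weight
at most $5\ell/4$, and cut $[a-2\delta,a]$ into four equal pieces. One of them
has weight at least $\ell/4$. Let $[y_0,y_1]$ be the rightmost such piece, and
put $y_2=a+2\delta$, $y_3=a+4\delta$. Then $[y_1,y_2]$ has weight at most
$3\ell/4+5\ell/4=2\ell$, and $[y_2,y_3]$ has weight at least $\ell$. Hence
\[ \chi(Hy)\le(1+8)(1+2)=27,\qquad y_1-y_0=\delta/2,\qquad
   y_2-y_1\ge2\delta,\qquad y_3-y_0\le6\delta. \]

\smallskip
\emph{Moving it to $t$.} Let $b/Q$ be the first convergent of $\theta$ with
$Q\ge4/\delta$. Then $Q\le4(M+1)/\delta$ and $|\theta-b/Q|<1/Q^2$. Modulo $1$,
the points $k\theta$ with $0\le k<Q$ therefore lie one in each of the $Q$
half-open arcs cut out by $\frac1Q\Z$ (closed on the left if $\theta>b/Q$, on
the right otherwise). So a closed interval of length $\delta/2$ contains at
least one of these points modulo $1$, and one of length at most $6\delta$
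contains at most $N=24M+25$ of them.

After translating $y$ by an integer, we can thus find $0\le k<Q$ such that
$y_0-k\theta\in[t-\delta,t-\delta/2]$. The quadruple $y'=y-k\theta$ satisfies
$[y_0',y_1']\subset[t-\delta,t]$ and $[y_1',y_2']\supset[t,t+\delta]$. Hence
\[ \frac{H(t+\delta)-H(t)}{H(t)-H(t-\delta)}
   \le\frac{H(y_2')-H(y_1')}{H(y_1')-H(y_0')}\le\chi(Hy')=\chi(G^kHy). \]

\smallskip
\emph{Counting the losses.} The quadruples $G^jHy=H(y-j\theta)$, $0\le j<k$,
have diameter at most $1$, since $6\delta\le1$. If the open interval spanned by
$G^jHy$ contains an integer $n$, then applying $\eta$ gives
\[ j\theta+n\in[y_0-\eta(0),\,y_3-\eta(0)]. \]
This happens for at most $N$ values of $j$. By Lemma~\ref{lem_cr}, the quantity
$A\chi$ is at worst squared at these steps and does not increase at the others.
So $\chi(G^kHy)\le C_0:=(27A)^{2^N}$.

\smallskip
We have proved the upper bound in \eqref{eq_qs}, with $C_0$, for
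$\delta\le1/6$. The same argument with left and right exchanged gives the lower
bound. Letting $\delta\to0$ shows that $H$, being left continuous, is also
right continuous. So $H$ is a homeomorphism. For $1/6<\delta\le1$, cutting both
intervals into six equal pieces gives \eqref{eq_qs} with $C=C_0^6$. For
$\delta>1$, both weights lie between $\lfloor\delta\rfloor$ and
$\lfloor\delta\rfloor+1$.
\end{proof}

\subsection{The model}

\begin{theo}[Beurling, Ahlfors \cite{BA}]\label{thm_BA}
An increasing homeomorphism $H$ of $\R$ that satisfies \eqref{eq_qs} extends to
a homeomorphism of the closed upper half-plane, $K$-quasiconformal inside, with
$K$ depending only on $C$.
\end{theo}

The extension is given by averages of $H$ over intervals, so it commutes with
$T_1$ when $H$ does. Projecting it by $E$ and inverting, we get a homeomorphism
$\xi$ of $\ov\D$, quasiconformal in $\D$, with
\[ \xi(0)=0,\qquad \xi\circ\beta=\rho\,\xi\ \text{ on }\Sone. \]
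Any $\xi$ with these properties defines a \textbf{model} $\wt\beta$ on
$\ov\D\cup\phi(D\setminus U)$, by
\[ \wt\beta(z)=\xi^{-1}(\rho\,\xi(z))\ \text{ on }\ov\D,\qquad
   \wt\beta=\beta\ \text{ elsewhere}. \]
Extend $\phi$ to $\ov U$ by $(\wt\beta|_{\ov\D})^{-1}\circ f$, and keep the name
$\phi$. This is a homeomorphism of $\C$ that fixes $0$. It is quasiconformal,
because points and analytic arcs are removable. The domain of $\wt\beta$ is
$\phi(D)$, and
\begin{equation}\label{eq_model}
 \wt\beta\circ\phi=f\quad\text{on }D.
\end{equation}

Let $\mu$ be the Beltrami form of $\xi$ on $\D$. At a point whose orbit under
$\wt\beta$ enters $\D$, define $\mu$ by pulling back from the first entry.
Everywhere else, in particular outside $\phi(D)$, put $\mu=0$. These pull-backs
are by holomorphic maps, so $\|\mu\|_\infty$ equals the norm of the Beltrami
form of $\xi$. By construction $\wt\beta^*\mu=\mu$ on $\phi(D)$. From
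\eqref{eq_model}, and since $\phi$ is conformal outside $\ov U\subset D$, we get
almost everywhere
\begin{equation}\label{eq_mu}
 \phi^*\mu=f^*\mu\ \text{ on }D,\qquad \phi^*\mu=0\ \text{ on }\C\setminus D.
\end{equation}

\section{Rigidity from holomorphic motions}

A \emph{motion} is a family $(S_t)_{t\in\D}$ of injective maps $\C\to\C$ such
that $S_0=\id$ and $t\mapsto S_t(z)$ is holomorphic for each $z$. Continuity in
$z$ is not assumed. A \emph{straightening} of a Beltrami form is a
quasiconformal homeomorphism of $\C$ having that Beltrami form.

\begin{theo}[Ahlfors, Bers \cite{AB}]\label{thm_AB}
If $\|\mu\|_\infty<k<1$, then for each $t\in\D$ the form $t\mu/k$ has a unique
straightening $S_t$ that fixes $0$ and $1$, and $(S_t)$ is a motion.
\end{theo}

\begin{theo}[$\lambda$-lemma; Ma\~n\'e, Sad, Sullivan \cite{MSS}]
Each map of a motion is a quasiconformal homeomorphism of $\C$.
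\end{theo}

\begin{prop}\label{prop_lift}
Let $F:W\to Z$ be a holomorphic covering between open subsets of $\C$, and let
$(S_t)$ be a motion equal to the identity outside $Z$. There is a motion
$(s_t)$, equal to the identity outside $W$, such that
\[ F\circ s_t=S_t\circ F\quad\text{on }W. \]
If $\mu_t$ is the Beltrami form of $S_t$, that of $s_t$ is $F^*\mu_t$ on $W$
and $0$ almost everywhere else.
\end{prop}

\begin{proof}
By injectivity, $S_t(Z)\subset Z$. For $w\in W$, let $t\mapsto s_t(w)\in W$ be
the lift of $t\mapsto S_t(F(w))$ with $s_0(w)=w$. It is holomorphic. If
$s_t(w)=s_t(w')$ for some $t$, then $F(w)=F(w')$. The two lifts are then lifts
of the same map and agree at $t$, so $w=w'$. Putting $s_t=\id$ outside $W$
therefore gives a motion, and each $s_t$ is quasiconformal by the
$\lambda$-lemma.

The Beltrami form on $W$ is read from $F\circ s_t=S_t\circ F$. Outside $W$ the
Sobolev function $s_t-\id$ vanishes, hence so do its derivatives at almost
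every point.
\end{proof}

\section{Straightening the model}

\subsection{Simple maps and entire maps}

\begin{theo}\label{thm_main}
Let $f$ be simple, let $\wt\beta$ be a model, and let $S$ be the straightening
of $\mu$ that fixes $0$ and $1$. Then
\[ S\circ\wt\beta\circ S^{-1}=f, \]
and the two sides have the same domain. The map $s=S\circ\phi$ is the identity
outside $Y$, and $f\circ s=S\circ f$ on $D$.
\end{theo}

\begin{proof}
Take the motion $(S_t)$ of Theorem~\ref{thm_AB}, so that $S=S_k$. It is the
identity outside $X$. Let $(s_t)$ be its lift by $f:Y\to X$. The set
$D\setminus Y$ is countable and fixed by $s_k$, and its image $f(D\setminus Y)$
is fixed by $S$. So $s_k(D)=D$, the relation $f\circ s_k=S\circ f$ holds on all
of $D$, and by \eqref{eq_mu} the maps $s_k$ and $S\circ\phi$ have the same
Beltrami form.

Both fix $0$, so $S\circ\phi=\lambda s_k$ for some $\lambda\in\C^*$. The map
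$l=S\circ\wt\beta\circ S^{-1}$ is thus defined on $\lambda D$, and
\eqref{eq_model} gives
\[ l(\lambda s_k(z))=S(f(z))=f(s_k(z))\qquad(z\in D). \]
In other words $l(\lambda z)=f(z)$ on $D$. The map $\xi\circ S^{-1}$ is
conformal on $S(\D)$ and conjugates $l$ to the rotation, so
$l'(0)=\rho=f'(0)$. Hence $\lambda=1$, which gives $l=f$ and $s=s_k$.
\end{proof}

\begin{cor}\label{cor_disk}
The Siegel disk of a simple map is $\Delta=S(\D)=s(U)$. It is relatively
compact in $D$. Its boundary is a quasicircle that contains $c$ and no other
critical point.
\end{cor}

\begin{proof}
The map $f$ is conformally conjugate to the rotation on $S(\D)=s(U)$. The
boundary of this domain contains the critical point $s(c)=c$, so no larger
rotation domain exists. Its closure $s(\ov U)$ lies in $s(D)=D$. Finally
$s(\partial U\setminus\{c\})\subset Y$, where $f$ has no critical point.
\end{proof}

Since $f\circ s=S\circ f$, the map $s$ also carries the components of
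$f^{-1}(\D)$ and $f^{-1}(\C\setminus\ov\D)$ to those of $f^{-1}(\Delta)$ and
$f^{-1}(\C\setminus\ov\Delta)$. For horn maps these are the light and dark
chessboard boxes of \cite{Ch}.

\subsection{Lavaurs maps}

By Lemma~\ref{lem_horn}, Theorem~\ref{thm_main} and its corollary apply to horn
maps on the cylinder. It remains to lift the result to the plane, where it is
stated in \cite{Ch}, and to pass to the dynamical plane of $P$.

Keep the notation of Section~\ref{sub_lav}. Let $J$ be the Julia set of $P$ and
$\B$ its parabolic basin. Choose a homeomorphism $\wh\phi$ of $\C$ with
$E\circ\wh\phi=\phi\circ E$. By \eqref{eq_model}, the model lifts to
$\wh\beta=h\circ\wh\phi^{-1}$, with invariant Beltrami form $E^*\mu$.

\begin{theo}\label{thm_horn}
Let $w_0\in\Psi^{-1}(J)$, and let $\wh S$ be the straightening of $E^*\mu$ that
commutes with $T_1$ and sends $\wh\phi(w_0)$ to $w_0$. Then
\[ \wh S\circ\wh\beta\circ\wh S^{-1}=T_n\circ h\quad\text{for some }n\in\Z. \]
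This is a horn map with multiplier $e^{2\pi i\theta}$ at the upper end.

The map $\wh s=\wh S\circ\wh\phi$ is the identity outside $\Omega$ and on
$h^{-1}(\Z)$. There is a quasiconformal homeomorphism $R$ of $\C$ that commutes
with $P$, is the identity outside $\B$ and on the grand orbit of the critical
point, and satisfies $R\circ\Psi=\Psi\circ\wh s$.
\end{theo}

\begin{proof}
Use Proposition~\ref{prop_lift} to lift $(S_t)$ by $E:\C\setminus\Z\to X$ to a
motion $(\wh S_t)$. Then lift $(\wh S_t)$ over $\C\setminus\Z$, by $h$ to
$(\wh s_t)$ and by $\Phi$ to $(R_t)$. We have
\[ \wh S_t\circ T_1=T_1\circ\wh S_t,\quad E\circ\wh s_t=s_t\circ E,\quad
   R_t\circ\Psi=\Psi\circ\wh s_t,\quad R_t\circ P=P\circ R_t. \]
Indeed, evaluate one of these identities at a point. Either the point lies over
$\Z$ or outside the relevant domain, and neither side depends on $t$. Or the
two sides are lifts of the same function of $t$, by $E$, $f$, $\Phi$ and $\Phi$
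respectively, and they agree at $t=0$. For the last identity we use that
$\Phi\circ P-\Phi$ is a locally constant integer.

The maps $\wh s_k$ and $\wh S_k\circ\wh\phi$ are both lifts by $E$ of
$s_k=S\circ\phi$. So $\wh s_k=T_n\circ\wh S_k\circ\wh\phi$ for an integer $n$.
As $w_0\notin\Omega$ is fixed by $\wh s_k$, we get $\wh S=T_n\circ\wh S_k$ and
$\wh s=\wh s_k$. Therefore
\[ \wh S\circ\wh\beta\circ\wh S^{-1}
   =T_n\circ\wh S_k\circ h\circ\wh s_k^{-1}=T_n\circ h. \]
Take $R=R_k$, and note that the grand orbit of the critical point lies in
$\Phi^{-1}(\Z)$.
\end{proof}

\section{Uniform control}

\begin{theo}\label{thm_unif}
There is a constant $K=K(M,d)$ such that every simple map has a model for which
$S$ and $s$ are $K$-quasiconformal. For horn maps, $\wh S$, $\wh s$ and $R$ are
then $K(M,2)$-quasiconformal, whatever the value of $p/q$.
\end{theo}

\begin{proof}
Take the $\xi$ given by Proposition~\ref{prop_qs} and Theorem~\ref{thm_BA}. Its
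dilatation is bounded in terms of $M$ and $d$, and equals that of $S$. The
lifts of Proposition~\ref{prop_lift} do not increase dilatation. For horn maps,
$d=2$ by Lemma~\ref{lem_horn}.
\end{proof}

\section{Reminders on parabolic implosion}\label{sec_obj}

Let $P(z)=e^{2\pi ip/q}z+z^2$, with $p/q$ in lowest terms. The basin $\B$ of
the parabolic point $0$ is the interior of the filled Julia set, and it
contains the critical point $\omega$. Choose a repelling axis at $0$ and an
adjacent attracting axis.

The inverse of the repelling Fatou coordinate extends to an entire map $\Psi$
with $\Psi\circ T_1=P^q\circ\Psi$. The attracting Fatou coordinate $\Phi$
extends to the points that $P^q$ attracts along the chosen axis, with
$\Phi\circ P^q=\Phi+1$. For any other $z\in\B$, put $\Phi(z)=\Phi(P^j(z))$,
where $P^j(z)$ is the first iterate that is such a point. Then
$\Phi\circ P-\Phi$ is locally constant on $\B$, with values in $\{0,1\}$. In
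\cite{Ch} these two maps are called $\psi_+$ and $\phi_\div$.

The \emph{horn maps} are the maps $h_\sigma=T_\sigma\circ\Phi\circ\Psi$, for
$\sigma\in\C$. They commute with $T_1$ and are defined on
$\Omega=\Psi^{-1}(\B)$, which is not all of $\C$ because $\Psi$ is unbounded.
The map $\Psi$ semiconjugates $h_\sigma$ to the Lavaurs map
$\Psi\circ T_\sigma\circ\Phi$.

We used two classical facts; see \cite{Sh,BE}, applied to $P^q$. They are
already needed to define the model, and they are background in \cite{Ch} too.
\begin{enumerate}
\item[(H1)] The set $\Omega$ contains an upper half-plane, and $h_\sigma(w)-w$
has a finite limit $a$ as $\im w\to+\infty$. The multiplier at the upper end is
$E(a)$.
\item[(H2)] The maps $\Phi:\B\to\C$ and $h_0:\Omega\to\C$ are ramified
coverings: each point of $\C$ is the center of a disk onto which every
component of its preimage is mapped properly. Their critical values lie in
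$\Phi(\omega)+\Z$.
\end{enumerate}

\section{Conclusion}

Both halves of the proof come from the covering property of $f$. Lifting a
half-plane gives the Schwarz lemma on the circle, and lifting a motion
identifies the straightened map. The polynomial $P$ is used only to check that
its horn maps are simple and to carry the result back to its dynamical plane.

Section~\ref{sec_model} does not prove the general Herman--\Sw\ theorem, since
Lemma~\ref{lem_branch} needs $1$ to be the only singular value in $\C^*$. Its
constant $C$ is doubly exponential in $M$, and we have not tried to improve it.

\end{document}
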